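\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Sp}{{\mathbf S}^2}
\newcommand{\Eo}{{\mathcal E}}
\newcommand{\Xo}{{\mathcal X}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}

\title{Smooth traveling waves for the easy-plane Landau--Lifshitz equation in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite-energy traveling waves of the easy-plane Landau--Lifshitz equation in $\R^3$. Smooth ones were known only at small speeds; at the other subsonic speeds only distributional solutions had been constructed. We prove that every axisymmetric wave is smooth. For each speed in $[7/10,1)$, where $1$ is the speed of sound, we construct a nonconstant wave having least action among axisymmetric waves. Our existence result does not cover the whole subsonic range.
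\end{abstract}

\section{Introduction}

We consider the Landau--Lifshitz equation with easy-plane anisotropy
\begin{equation}\label{LL}
\p_t m+m\times(\Delta m-m_3e_3)=0\qquad\mbox{in }\R^3\times\R,
\end{equation}
where $m=(m_1,m_2,m_3)$ takes values in the unit sphere $\Sp$ and $(e_1,e_2,e_3)$ is the canonical basis. The states of zero energy are the constants on the equator $\{m_3=0\}$. Small oscillations of wave number $k$ about such a state have frequency $\sqrt{k^2+k^4}$, so the speed of sound is $1$.

We write points of $\R^3$ as $(x,y)\in\R\times\R^2$ and put $r=|y|$. A traveling wave of speed $c$ is a solution of the form $m(x-ct,y)$. Its profile satisfies
\begin{equation}\label{TW}
\operatorname{div}(m\times\nabla m)-m\times m_3e_3-c\,\p_xm=0\qquad\mbox{in }\mathcal D'(\R^3).
\end{equation}

\medskip
{\bf Symmetry and energy.}
A map is \emph{axisymmetric} if it depends only on $(x,r)$. We identify it with a map on the half-plane $\Pi=\R\times(0,\infty)$, equipped with the measure $d\mu=r\,dx\,dr$. Its energy, divided by $2\pi$, is $E=A+K+V$, where
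$$
A(m)=\int_\Pi|m_r|^2d\mu,\qquad K(m)=\int_\Pi|m_x|^2d\mu,\qquad V(m)=\int_\Pi m_3^2\,d\mu .
$$
Let $\Eo$ be the set of axisymmetric maps in $H^1_{loc}(\R^3,\Sp)$ with $E<\infty$. Let $\Xo\subset\Eo$ be the set of maps that are smooth on $\overline\Pi$ and equal to $e_1$ outside a compact set.

\medskip
{\bf Momentum.}
For $m\in\Xo$, each \emph{slice} $m(\cdot,r)$ is a loop on $\Sp$. The area that it encloses is defined only modulo $4\pi$. We select a real value $p(r)$ by continuity from $r=\infty$ and set $P(m)=\int_0^\infty p(r)\,r\,dr$; see Section 3. Equation (\ref{TW}) is the Euler--Lagrange equation of the \emph{action} $E-2cP$.

The momentum $P$ is the source of the main difficulty. A map can cover $\Sp$ once inside an arbitrarily thin tube around a circle. Such a ring carries a finite amount of momentum, although it converges weakly to a constant as the tube shrinks.

\medskip
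{\bf Brief description of the results.}
For $c>0$ let
$$
B_c=K+V-2cP,\qquad
T(c)=\inf\{A(m)\mid m\in\Xo \mbox{ is nonconstant and } B_c(m)\le0\}.
$$

\begin{Theorem}\label{main}
i) For every $c\in\R$, any solution $m\in\Eo$ of (\ref{TW}) belongs to $C^\infty(\R^3)$.

\smallskip
ii) The function $c\mapsto c\,T(c)$ is nonincreasing, and $c\,T(c)<4\pi$ for $c\ge 7/10$.

\smallskip
iii) Let $c\in(0,1)$ satisfy $c\,T(c)<4\pi$. Then (\ref{TW}) has a nonconstant solution in $\Eo$ with action $T(c)$. Every nonconstant solution in $\Eo$ has action at least $T(c)$.

\smallskip
In particular, (\ref{LL}) has a smooth nonconstant traveling wave of finite energy for every speed $c\in[7/10,1)$.
\end{Theorem}

This falls short of the full conjecture recalled below. We do not obtain waves at the intermediate speeds between the perturbative regime and $7/10$. Nor do we prove that the waves depend continuously on $c$. By part (i), smooth existence at the remaining speeds would follow from weak existence in the axisymmetric class. Remark \ref{bubble} explains why our method needs a restriction on $c$.

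\medskip
{\bf Some related results in the literature.}
Papanicolaou and Spathis \cite{PS} computed branches of traveling waves in dimensions two and three. Their computations suggest that in $\R^3$ there is a smooth axisymmetric wave at every speed in $(0,1)$, and that the slow waves are vortex rings. Lin and Wei \cite{LW} constructed slow waves by a perturbation argument, in the plane and, with modifications, in higher dimensions. De Laire \cite{dL} proved lower bounds for the energy of traveling waves.

The closest work is by Juneman, Li and Wei \cite{JLW}. They obtain a nonconstant finite-energy solution at every subsonic speed in every dimension $d\ge2$. Their solutions are smooth when $d=2$ and distributional when $d\ge3$, and they single out the smooth three-dimensional branch as a separate problem. The distinction matters, since weakly harmonic maps from a three-dimensional ball to $\Sp$ can be discontinuous everywhere \cite{R}. To our knowledge, Theorem \ref{main} gives the first smooth waves in $\R^3$ whose speed is not small. For the Gross--Pitaevskii equation, whose flat target allows no shrinking rings, existence at all subsonic speeds is proved in \cite{M} for $d\ge3$ and in \cite{GLQW} for $d=2$.

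Our main tool comes from the work of Mari\c s and Mur \cite{MM} on periodic waves of nonlinear Schr\"odinger equations. They treat the momentum of a slice as a circle-valued quantity. They then observe (\cite[Lemma 3.7]{MM}) that its variation between two slices is a Jacobian, and is therefore controlled by the longitudinal and transverse kinetic energies. They use this to show that minimizers with a short period are one-dimensional. We use it to bound the momentum lost in shrinking rings, and again to prove regularity on the axis.

Several other ideas are borrowed. The expression of the momentum as a moment of the Jacobian is due to Papanicolaou and Tomaras \cite{PT}. The scale-invariant minimization problem follows \cite{BGK} and \cite{M}. The way we obtain an equation for a weak limit follows Brezis and Lieb \cite{BL} and uses the conservation form of the equation, as in \cite{Shatah}. Recovering compactness strictly below the level of a concentrating sphere is the strategy of Brezis and Coron \cite{BC}.

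\medskip
{\bf Outline of the paper.}
Section 2 contains elementary facts about axisymmetric maps. The momentum is studied in Section 3, and one-dimensional waves in Section 4. Part (i) of Theorem \ref{main} is Theorem \ref{reg}, part (ii) is Lemma \ref{level}, and part (iii) is Theorem \ref{exist}.

\medskip
{\bf Notation.}
The subscripts $x$, $r$ denote partial derivatives. The letter $C$ denotes constants that may vary from one line to the next.

\section{Energy and function spaces}

For $m\in\Eo$ and almost every $r>0$ we set
$$
D(r)=\int_\R|m_r|^2dx,\qquad e(r)=\int_\R\big(|m_x|^2+m_3^2\big)\,dx .
$$
Both functions belong to $L^1(r\,dr)$. Away from the poles we write $m_1+im_2=\sqrt{1-m_3^2}\,e^{i\theta}$. The form $d\theta$ is well defined there, and for $\p=\p_x$ or $\p_r$,
\begin{equation}\label{hydro}
|\p m|^2=\frac{|\p m_3|^2}{1-m_3^2}+(1-m_3^2)\,|\p\theta|^2 .
\end{equation}
Replacing $m$ by $m(x/\la,r/\sigma)$ has the following effect:
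\begin{equation}\label{scale}
(A,K,V,P)\longmapsto(\la A,\ \sigma^2K/\la,\ \sigma^2\la V,\ \sigma^2P).
\end{equation}
In particular, dilations in $r$ preserve $A$ and the sign of $B_c$.

\begin{Lemma}\label{morrey}
Let $m\in\Eo$. Let $\mathcal B\subset\R^3$ be the ball of radius $\rho$ centered at $(x_0,y_0)$, and let $U\subset\R^2$ be the disc of radius $\rho$ centered at $(x_0,|y_0|)$. Then
$$
\frac1\rho\int_{\mathcal B}|\nabla m|^2dx\,dy\le2\pi\int_{U\cap\Pi}|\nabla m|^2dx\,dr .
$$
\end{Lemma}

{\it Proof.} A circle $\{x=\mbox{const},\ |y|=r\}$ can meet $\mathcal B$ only if $(x,r)\in U$. The intersection is a convex arc in a disc of radius at most $\rho$, so its length is at most $2\pi\rho$. \hfill$\Box$

\section{The momentum}

\subsection{The momentum of the slices}

For $m\in\Eo$ let $\omega=m\cdot(m_r\times m_x)$. Then $|\omega|\le|m_x||m_r|$. If $m$ is smooth, then away from the poles
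\begin{equation}\label{jac}
\omega=m_{3,x}\theta_r-m_{3,r}\theta_x=\p_x(m_3\theta_r)-\p_r(m_3\theta_x).
\end{equation}
We define $p(r)=\int_r^\infty\!\int_\R\omega\,dx\,dr'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pbound}
p'=-\int_\R\omega\,dx,\qquad |p'|\le\sqrt{De},\qquad |p(r)|\le \frac{E(m)}r .
\end{equation}
Whenever $p\in L^1(r\,dr)$ we set $P(m)=\int_0^\infty p\,r\,dr$. If $m\in\Xo$, or if $\omega\ge0$, Fubini's theorem gives $P(m)=\frac12\int_\Pi\omega\,r^2dx\,dr$.

We now split $p$ into a part carried by the equator and a quantized part. Fix $\e\in(0,1)$ and put $\delta=\e/4$. Choose an odd function $\beta\in C_c^\infty(-1,1)$ such that
$$
\beta(s)=s\quad\mbox{for }|s|\le\delta,\qquad -\e\le\beta'\le1 .
$$
The form $\beta(m_3)\,d\theta$ is smooth on $\Sp$. For $m\in\Xo$ let
$$
g(r)=\int_\R\beta(m_3)\,\theta_x\,dx,\qquad h=p-g,\qquad \Sigma=\{(x,r)\in\Pi\mid |m_3|>\delta\}.
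$$
We call the slice at $r$ \emph{flat} if $|m_3(\cdot,r)|\le\delta$. A flat slice has a winding number $w(r)=\frac1{2\pi}\int_\R\theta_x\,dx\in\Z$.

\begin{Lemma}\label{split}
Let $m\in\Xo$ and $I=(1+\e)\big(A(m)\int_\Sigma|m_x|^2d\mu\big)^{1/2}$.

\smallskip
i) $\displaystyle 2\int_0^\infty g\,r\,dr\le(1+\e)\int_{\Pi\setminus\Sigma}\big(|m_x|^2+m_3^2\big)d\mu+C_\e\int_\Sigma|m_x|\,d\mu$.

\smallskip
ii) $r|h(r)|\le I$ for all $r>0$, and $\displaystyle\int_0^\infty h^2r\,dr\le\frac{I^2}2$.

\smallskip
iii) If the slice at $r$ is flat, then $h(r)\in2\pi w(r)+4\pi\Z$.
\end{Lemma}

{\it Proof.} (i) By (\ref{hydro}), $|\theta_x|\le|m_x|/\sqrt{1-m_3^2}$. Hence $|\beta(m_3)\theta_x|$ is at most $(1+\e)|m_3||m_x|$ outside $\Sigma$, and at most $C_\e|m_x|$ on $\Sigma$.

(ii) An integration by parts in $x$ gives $g'=-\int_\R\beta'(m_3)\,\omega\,dx$. Therefore
$$
h'=-\int_\R\big(1-\beta'(m_3)\big)\,\omega\,dx .
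$$
The factor $1-\beta'(m_3)$ vanishes outside $\Sigma$ and lies in $[0,1+\e]$, so $\int_0^\infty|h'|\,r\,dr\le I$. Since $|h(r)|\le\int_r^\infty|h'|$, we obtain $r|h(r)|\le I$ and
$$
\int_0^\infty h^2r\,dr\le\int_0^\infty\!\!\int_0^\infty|h'(s)||h'(t)|\,\frac{\min(s,t)^2}2\,ds\,dt\le\frac{I^2}2 .
$$

(iii) The number $p(r)$ is the signed area of one filling of the loop $m(\cdot,r)$, namely the restriction of $m$ to $\{r'\ge r\}$. A flat loop also has a filling in $\Sp\setminus\{-e_3\}$, where $dm_3\wedge d\theta$ has the smooth primitive $(m_3-1)d\theta$. The area of this second filling is $\int_\R(m_3-1)\theta_x\,dx=g(r)-2\pi w(r)$. The areas of two fillings differ by an element of $4\pi\Z$. \hfill$\Box$

\subsection{Approximation and first variation}

\begin{Lemma}\label{approx}
Let $m\in\Eo$ be smooth on $\overline\Pi$, with $m_3\to0$ at infinity. Then $p\in L^1(r\,dr)$. After a constant rotation of $m$ about $e_3$, there are maps $m^R\in\Xo$ which coincide with $m$ in the ball of radius $R$ and whose values of $A$, $K$, $V$, $P$ converge to those of $m$ as $R\to\infty$.
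\end{Lemma}

{\it Proof.} Outside a large ball we have $|m_3|\le\frac12$. There $\theta$ is single-valued and $\nabla\theta\in L^2$. By Hardy's inequality in $\R^3$, after a rotation about $e_3$ we may assume that $\theta/|(x,y)|$ is square integrable outside this ball.

Let $\chi$ be a smooth radial cut-off, equal to $1$ on the unit ball, and let $\chi_R=\chi(\cdot/R)$. For large $R$ we define $m^R$ by replacing $(\theta,m_3)$ with $(\theta^R,m_3^R)=(\chi_R\theta,\chi_Rm_3)$. The convergence of $A$, $K$ and $V$ follows from (\ref{hydro}).

Put $F=m_3^R\,\theta^R_x-m_3\theta_x$ and $G=m_3^R\,\theta^R_r-m_3\theta_r$, extended by $0$ in the ball of radius $R$. Both tend to $0$ in $L^1(d\mu)$. By (\ref{jac}), the Jacobians of $m^R$ and $m$ differ by $G_x-F_r$. Thus $p^R-p$ and $\int_\R F\,dx$ have the same distributional derivative in $r$. The first function tends to $0$ at infinity and the second lies in $L^1(r\,dr)$, so they coincide. This proves the assertions about $p$ and $P$. \hfill$\Box$

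\medskip
For $m\in\Eo$ and $\eta\in C_c^\infty(\Pi,\R^3)$ define
\begin{align*}
a_m(\eta)&=2\int_\Pi\eta_r\cdot(m\times m_r)\,d\mu,\\
b_m(\eta)&=2\int_\Pi\big[\eta_x\cdot(m\times m_x)+\eta\cdot(m\times m_3e_3)+c\,\eta\cdot m_x\big]\,d\mu .
\end{align*}
For fixed $\eta$, both expressions are continuous under weak convergence of $m$ in $H^1_{loc}$.

\begin{Lemma}\label{var}
i) Let $m\in\Xo$, and let $m^t$ solve $\p_tm^t=\eta\times m^t$ with $m^0=m$. Then $m^t\in\Xo$ and, for $|t|\le1$,
$$
|A(m^t)-A(m)-t\,a_m(\eta)|+|B_c(m^t)-B_c(m)-t\,b_m(\eta)|\le Ct^2,
$$
where $C$ depends only on $c$, $\eta$ and an upper bound for $E(m)$.

\smallskip
ii) If $m\in\Eo$ and $a_m+b_m=0$, then $m$ solves (\ref{TW}).
\end{Lemma}

{\it Proof.} (i) For a tangent variation $v$ of $m$, the variation of $\omega$ is
$$
\p_r\big(m\cdot(v\times m_x)\big)+\p_x\big(m\cdot(m_r\times v)\big).
$$
Hence the variation of $P$ is $\int_\Pi v\cdot(m\times m_x)\,d\mu$. For $v=\eta\times m$ this equals $-\int_\Pi\eta\cdot m_x\,d\mu$. It follows that
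$$
\frac d{dt}A(m^t)=a_{m^t}(\eta),\qquad \frac d{dt}B_c(m^t)=b_{m^t}(\eta).
$$
The map $m^t$ is obtained from $m$ by a smooth field of rotations which is $O(t)$-close to the identity in $C^1$. So the right-hand sides differ from their values at $t=0$ by $O(t)$.

(ii) The left-hand side of (\ref{TW}) is a distribution invariant under rotations about the $x$-axis. It annihilates axisymmetric test functions supported off the axis, so it vanishes off the axis. It also belongs to $H^{-1}_{loc}(\R^3)$, and a line has zero $H^1$ capacity in $\R^3$. \hfill$\Box$

\section{One-dimensional traveling waves}

\begin{Lemma}\label{oneD}
Let $c\in(0,1)$. Let $m\in H^1_{loc}(\R,\Sp)$ satisfy $m',m_3\in L^2(\R)$ and
$$
(m\times m')'-m\times m_3e_3-c\,m'=0 .
$$
Then either $m$ is a constant on the equator, or $\int_\R m_3^2\,dx\ge1-c^2$.
\end{Lemma}

{\it Proof.} The solution is smooth. Put $j=(m\times m')_3$. The third component of the equation shows that $j-cm_3$ is constant. The scalar product with $m\times m'$ shows that $|m'|^2-m_3^2$ is constant. By integrability both constants vanish. Since $j^2+(m_3')^2=(1-m_3^2)|m'|^2$, we find
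$$
(m_3')^2=m_3^2\,(1-c^2-m_3^2).
$$
If $m_3\equiv0$, then $m'\equiv0$. Otherwise $m_3^2$ attains a positive maximum, which must equal $1-c^2$. Using $|m_3'|\le|m_3|$, we get $\int m_3^2\ge\int|m_3m_3'|\ge1-c^2$. \hfill$\Box$

\begin{Corollary}\label{nondeg}
If $c\in(0,1)$ and $m\in\Eo$ is nonconstant, then $a_m\ne0$ and $b_m\ne0$.
\end{Corollary}

{\it Proof.} If $a_m=0$, then $r\,m\times m_r$ is a function $f(x)$ of $x$ alone. Since $A(m)=\int_\Pi|f|^2r^{-1}dx\,dr$ is finite, $f=0$. So $m$ does not depend on $r$, and $K(m)<\infty$ forces it to be constant.

If $b_m=0$, then Lemma \ref{oneD} applies to almost every slice. The function $v(r)=\int_\R m_3^2\,dx$ is continuous on $(0,\infty)$, because $m_3\in H^1_{loc}((0,\infty),L^2(\R))$. It takes no value in $(0,1-c^2)$ and it belongs to $L^1(r\,dr)$. Hence $v\equiv0$, and $m$ does not depend on $x$. Now $A(m)<\infty$ forces $m$ to be constant. \hfill$\Box$

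\section{Regularity of traveling waves}

We use the following case of a theorem of Sharp \cite{Sh}, which extends a result of Rivi\`ere and Struwe \cite{RS}.

\begin{Proposition}[\cite{Sh}]\label{eps}
There is $\e_0>0$ with the following property. Let $\mathcal B_1$ be the unit ball of $\R^3$, and let $u\in H^1(\mathcal B_1,\R^3)$ solve $-\Delta u=\Omega\cdot\nabla u+f$. Here $f\in L^2(\mathcal B_1)$ and $\Omega$ is a one-form with values in antisymmetric matrices. Assume that
$$
\frac1\rho\int_{\mathcal B\cap\mathcal B_1}\big(|\nabla u|^2+|\Omega|^2\big)\le\e_0
$$
for every ball $\mathcal B$, where $\rho$ is the radius of $\mathcal B$. Then the $C^{0,1/2}$ norm of $u$ on the ball of radius $\frac12$ is at most $C(\|u\|_{L^1}+\|f\|_{L^2})$.
\end{Proposition}

\begin{Theorem}\label{reg}
Let $c\in\R$ and let $m\in\Eo$ solve (\ref{TW}). Then $m\in C^\infty(\R^3)$, $m_3\to0$ at infinity, and $B_c(m)=0$. In particular, the action of $m$ equals $A(m)$.
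\end{Theorem}

{\it Proof.} Equation (\ref{TW}) is equivalent to
\begin{equation}\label{HM}
-\Delta m=|\nabla m|^2m+f,\qquad f=m_3^2\,m-m_3e_3+c\,m\times m_x\in L^2(\R^3).
\end{equation}
We have $|\nabla m|^2m=\Omega\cdot\nabla m$ with $\Omega_{ij}=m_i\nabla m_j-m_j\nabla m_i$.

\medskip
{\it Step 1. Regularity off the axis.}
The function $|\nabla m|^2$ is integrable for $dx\,dr$ on compact subsets of $\Pi$. By Lemma \ref{morrey}, Proposition \ref{eps} applies, after rescaling, in a small ball around any point off the axis. So $m$ is H\"older continuous there. H\"older continuous weak solutions of (\ref{HM}) are smooth by the classical theory of systems with quadratic growth \cite{LU}.

\medskip
{\it Step 2. A monotone quantity.}
Taking the scalar product of (\ref{HM}) with $m_r$, we obtain in $\Pi$
$$
\p_r\big(|m_x|^2+m_3^2-|m_r|^2\big)+2c\,\omega=\frac2r|m_r|^2+2\,\p_x(m_x\cdot m_r).
$$
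The functions $|\nabla m|^2$ and $m_3^2$ are integrable on strips $\{r_1<r<r_2\}$ with $r_1>0$, so we may integrate in $x$. For $H=e-D-2cp$ this gives, in $\mathcal D'(0,\infty)$,
\begin{equation}\label{H}
H'=\frac{2D}r,\qquad (r^2H)'=2r\,(e-2cp).
\end{equation}
Thus $H$ is locally absolutely continuous and nondecreasing. By (\ref{pbound}), both $r(e-2cp)$ and $rH$ are integrable near $0$. Hence $r^2H$ has a limit at $0$, and this limit is zero. Therefore
\begin{equation}\label{Hint}
H(r)=\frac2{r^2}\int_0^r(e-2cp)\,s\,ds .
\end{equation}

\medskip
{\it Step 3. The unweighted energy is finite.}
Suppose that $|p(r)|\le Cr^{-\gamma}$ on $(0,2]$ for some $\gamma\in(0,1]$. Since $e\ge0$, (\ref{Hint}) gives $H\ge-Cr^{-\gamma}$, while $H\le H(2)$ by monotonicity. For $r\le1$, (\ref{H}) then yields
$$
\int_r^{2r}D\le r\big(H(2r)-H(r)\big)\le Cr^{1-\gamma}.
$$
Since $e=D+H+2cp$, it follows that
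\begin{equation}\label{dyadic}
\int_r^{2r}(D+e)\le Cr^{1-\gamma}.
\end{equation}

By (\ref{pbound}) we may start with $\gamma=1$. Then (\ref{dyadic}) and $|p'|\le\sqrt{De}$ show that $p$ varies by a bounded amount on each dyadic interval. So $|p(r)|\le C(1+|\log r|)$ on $(0,2]$, and we may repeat the argument with $\gamma=\frac12$. Summing (\ref{dyadic}) over dyadic intervals now gives $\int_0^1(D+e)\,dr<\infty$. Consequently $\int_\Pi|\nabla m|^2dx\,dr<\infty$.

\medskip
{\it Step 4. Conclusion.}
By Step 3 and Lemma \ref{morrey}, there is a radius $\rho_0>0$ such that Proposition \ref{eps} applies, after rescaling, in every ball of radius $\rho_0$ in $\R^3$. Thus $m$ is uniformly H\"older continuous, and therefore smooth. Since $m_3\in L^2(\R^3)$, it tends to $0$ at infinity.

Lemma \ref{approx} now gives $p\in L^1(r\,dr)$. By (\ref{Hint}), $r^2H(r)\to2B_c(m)$ as $r\to\infty$. This limit is zero because $rH$ is integrable. \hfill$\Box$

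\section{Minimizing the transverse energy}

\begin{Lemma}\label{level}
The function $c\mapsto c\,T(c)$ is nonincreasing, and $\frac7{10}T\big(\frac7{10}\big)<4\pi$.
\end{Lemma}

{\it Proof.} Let $c<c'$ and $\la=c/c'$. If $B_c(m)\le0$, then $K/\la+\la V\le(K+V)/\la\le2c'P$. By (\ref{scale}), $T(c')\le\la T(c)$, which is the first assertion.

For the second we use an explicit vortex ring. Let $z=x+ir$ and
$$
u=\frac{z-i}{z+i}=qe^{i\ph},\qquad s=1-q^2 .
$$
The map $z\mapsto u$ sends $\Pi$ conformally onto the unit disc, and
$$
\frac{du}{dz}=\frac{(1-u)^2}{2i},\qquad r=\frac s{|1-u|^2},\qquad d\mu=\frac{4s}{|1-u|^6}\,q\,dq\,d\ph .
$$
Thus $r$ is the Poisson kernel. Writing $\langle\cdot\rangle$ for the average in $\ph$, we have
\begin{equation}\label{poisson}
\langle r\rangle=1,\quad\langle r^2\rangle=\frac{1+q^2}s,\quad\langle r^2\cos\ph\rangle=\frac{2q}s,\quad\langle r^3\rangle=\frac{1+4q^2+q^4}{s^2}.
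\end{equation}
Take $N=44$ and define $m$ by
$$
m_3=f(q)=s^{N/2},\qquad\theta=\operatorname{Im}(u-\log u)=q\sin\ph-\ph .
$$
Then $m_1+im_2=(1+s+\dots+s^{N-1})^{1/2}\,\bar u\,e^{i\operatorname{Im}u}$. So $m$ is smooth on $\overline\Pi$, and $m_3\to0$ at infinity.

\medskip
{\it Momentum and potential energy.}
By (\ref{jac}), $\omega\,dx\,dr=-f'(q)(1-q\cos\ph)\,dq\,d\ph$, which is nonnegative. Since $\langle r^2(1-q\cos\ph)\rangle=1$, we get $P=\pi$. Moreover, (\ref{poisson}) gives
$$
V=4\pi\int_0^1s^{N-4}(6-6s+s^2)\,ds=\pi\Big(\frac{24}{(N-2)(N-3)}+\frac4{N-1}\Big).
$$

\medskip
{\it Kinetic energy.}
We have $|\nabla m_3|^2d\mu=f'(q)^2\,r\,q\,dq\,d\ph$ and $|\nabla\theta|^2d\mu=s\,q^{-1}dq\,d\ph$. By (\ref{hydro}), $A+K=2\pi(I_1+I_2)$, where
\begin{align*}
I_1&=\frac{N^2}2\int_0^1\frac{s^{N-2}(1-s)}{1-s^N}\,ds=\frac12\sum_{j\ge1}\frac1{j(j-1/N)}\le\frac{\pi^2}{12}\cdot\frac N{N-1},\\
I_2&=\frac12\int_0^1\frac{s(1-s^N)}{1-s}\,ds=\frac12\sum_{j=2}^{N+1}\frac1j .
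\end{align*}
To compute $K-A$, we differentiate the holomorphic functions $\log u$ and $u-\log u$ with respect to $z$. This gives
\begin{align*}
(q_x^2-q_r^2)\,d\mu&=-s\,q^2\operatorname{Re}\frac{1-u}{u^2(1-\bar u)^3}\;q\,dq\,d\ph,\\
(\theta_x^2-\theta_r^2)\,d\mu&=s\operatorname{Re}\frac{(1-u)^3}{u^2(1-\bar u)^3}\;q\,dq\,d\ph .
\end{align*}
Expanding $(1-\bar u)^{-3}=1+3\bar u+\cdots$, we see that the first fraction has average $0$ and the second has average $3s$. Hence $K-A=2\pi I_3$, where
$$
I_3=\frac32\int_0^1s^2(1-s^N)\,ds=\frac N{2(N+3)} .
$$

\medskip
{\it Conclusion.}
For $N=44$ we have $I_1<0.842$, $I_2<1.698$ and $0.468<I_3<0.469$. Therefore
$$
A<2.08\,\pi,\qquad K<3.01\,\pi,\qquad V<0.107\,\pi,\qquad P=\pi .
$$
With $c=0.7$ and $\la=2.72$, we find
$$
K/\la+\la V<1.398\,\pi<2cP,\qquad c\,\la A<3.97\,\pi .
$$
By (\ref{scale}), the map $m(x/\la,r)$ satisfies $B_c<0$ and $cA<4\pi$. Lemma \ref{approx} provides an element of $\Xo$ with the same two properties. \hfill$\Box$

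\begin{Proposition}\label{nonvan}
Let $c\in(0,1)$, and let $m_n\in\Xo$ satisfy
$$
K(m_n)+V(m_n)=1,\qquad B_c(m_n)\le0,\qquad\limsup_{n\to\infty}c\,A(m_n)<4\pi .
$$
Then, after translations in $x$, a subsequence converges weakly in $H^1_{loc}(\R^3)$ to a nonconstant map in $\Eo$.
\end{Proposition}

{\it Proof.} All sequences of translates are bounded in $H^1_{loc}$, and their weak limits belong to $\Eo$. Assume for contradiction that all these limits are constant. Fix $\e\in(0,1)$ so small that
\begin{equation}\label{kappa}
\kappa:=\max\Big(c(1+\e),\ (1+\e)^2\limsup_{n\to\infty}\frac{c\,A(m_n)}{4\pi}\Big)<1 .
\end{equation}
We use the notation of Lemma \ref{split}, with an index $n$, and we write $d\nu=r\,dr$.

\medskip
{\it Step 1. For every $t>0$, $\mu(\{|m_{n,3}|>t\})\to0$.}
The third components $m_{n,3}$ are bounded in $H^1(\R^3)$. Suppose that, along a subsequence, their $L^2$ norms on suitable unit balls stay bounded away from $0$. These balls remain at bounded distance from the axis, since otherwise many disjoint rotated copies would contradict $V(m_n)\le1$. After translations in $x$, we obtain a weak limit whose third component is a nonzero element of $L^2(\R^3)$. This limit is nonconstant, contrary to our assumption.

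Thus the $L^2$ norms on unit balls tend to $0$ uniformly. By Lions' vanishing lemma \cite[Lemma I.1]{L}, $m_{n,3}\to0$ in $L^3(\R^3)$, and the claim follows.

\medskip
{\it Step 2. Most slices are flat.}
Let $N_n$ be the set of radii at which the slice of $m_n$ is not flat. For $r\in N_n$, the integral of $|\p_xm_n|$ over $\{x\mid|m_{n,3}(x,r)|>\delta/2\}$ is at least $\delta$. By Step 1,
$$
\delta\,\nu(N_n)\le K(m_n)^{1/2}\,\mu(\{|m_{n,3}|>\delta/2\})^{1/2}\longrightarrow0 .
$$

\medskip
{\it Step 3. Most flat slices have even winding number.}
Let $O_n$ be the set of radii at which the slice is flat with odd winding number. Suppose that $\nu(O_n)\ge\gamma>0$ along a subsequence.

By Lemma \ref{split} (ii), there is $R>0$ such that $|h_n|<2\pi$ on $[R,\infty)$ for all $n$. By Lemma \ref{split} (iii), $O_n\subset(0,R)$. Let $\rho=\sqrt\gamma$, so that $\nu(O_n\cap[\rho,R))\ge\gamma/2$. Recall that $\int e_n\,d\nu=1$. Using also Step 2, for large $n$ we can choose
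$$
r_n\in O_n\cap[\rho,R),\qquad r_n'\in[R,R+1]\setminus N_n
$$
such that $e_n(r_n)$ and $e_n(r_n')$ are at most $M:=\max(2/\gamma,4)$.

The two slices are flat, and their winding numbers have different parities. Their projections on the equator must therefore be antipodal at some point $x_n$; otherwise they would be homotopic. At this point $|m_n(x_n,r_n)-m_n(x_n,r_n')|\ge2\sqrt{1-\delta^2}\ge1$. Translate so that $x_n=0$. Since both slices have energy at most $M$,
\begin{equation}\label{apart}
|m_n(x,r_n)-m_n(x,r_n')|\ge\frac12\qquad\mbox{for }|x|\le\frac1{16M} .
\end{equation}

On the other hand, a subsequence converges to a constant $m_\infty$, weakly in $H^1(Q)$ and strongly in $L^2(Q)$, where $Q=(-1,1)\times(\rho,R+1)$. The trace inequality
$$
\sup_{\rho\le r\le R+1}\int_{-1}^1|v(x,r)|^2dx\le C\,\|v\|_{L^2(Q)}\|v\|_{H^1(Q)},
$$
applied to $v=m_n-m_\infty$, contradicts (\ref{apart}). Hence $\nu(O_n)\to0$.

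\medskip
{\it Step 4. Estimate of the momentum.}
For $r\notin N_n\cup O_n$ we have $h_n(r)\in4\pi\Z$, and therefore $h_n(r)\le h_n(r)^2/4\pi$. The functions $h_n$ are bounded in $L^2(d\nu)$, and $\nu(N_n\cup O_n)\to0$. By Lemma \ref{split} (ii),
$$
2c\int h_n\,d\nu\le\frac c{2\pi}\int h_n^2\,d\nu+o(1)\le(1+\e)^2\,\frac{c\,A(m_n)}{4\pi}\int_{\Sigma_n}|\p_xm_n|^2d\mu+o(1).
$$
By Lemma \ref{split} (i) and Step 1,
$$
2c\int g_n\,d\nu\le c(1+\e)\int_{\Pi\setminus\Sigma_n}\big(|\p_xm_n|^2+m_{n,3}^2\big)d\mu+o(1).
$$
The two estimates use the energy on disjoint sets. Adding them gives
$$
1=K(m_n)+V(m_n)\le2cP(m_n)\le\kappa+o(1),
$$
which contradicts (\ref{kappa}). \hfill$\Box$

\begin{remark}\label{bubble}\rm
The constant $4\pi$ in Proposition \ref{nonvan} cannot be increased. Take an equivariant map $\R^2\to\Sp$ which equals $e_1$ outside a disc, satisfies $\int\omega=4\pi$, and has Dirichlet integral close to the minimum $8\pi$. Concentrate it at the point $(0,r_0)\in\Pi$. In the limit $A$ and $K$ are close to $4\pi r_0$, while $V=0$ and $P=2\pi r_0^2$. Taking $r_0$ slightly larger than $1/c$, we obtain competitors with $cA$ close to $4\pi$ which converge weakly to a constant. In particular, $c\,T(c)\le4\pi$ for all $c$.

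A formal computation gives slow vortex rings an action of order $c^{-1}\log^2(1/c)$. We therefore expect that $c\,T(c)=4\pi$ for small $c$, so that slow waves cannot be found by this minimization. We do not prove this.
\end{remark}

\begin{Theorem}\label{exist}
Let $c\in(0,1)$.

\smallskip
i) Every nonconstant solution $m\in\Eo$ of (\ref{TW}) satisfies $A(m)\ge T(c)$.

\smallskip
ii) If $c\,T(c)<4\pi$, then (\ref{TW}) has a nonconstant solution $m\in\Eo$ with $A(m)=T(c)$.
\end{Theorem}

{\it Proof.} We begin with an observation used in both parts. Let $m_n\in\Xo$ have bounded energy, and assume that
$$
m_n\rightharpoonup m\ \mbox{ in }H^1_{loc},\qquad A(m_n)\to A_\infty,\qquad\limsup_{n\to\infty}B_c(m_n)\le0 .
$$
Let $\eta$ satisfy $b_m(\eta)<0$. By Lemma \ref{var} (i), for each small $t>0$ we have $B_c(m_n^t)<0$ when $n$ is large. Then $m_n^t$ is admissible in the definition of $T(c)$. Letting $n\to\infty$, we get
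\begin{equation}\label{compare}
T(c)\le A_\infty+t\,a_m(\eta)+Ct^2\qquad\mbox{for all small }t>0 .
\end{equation}

(i) By Theorem \ref{reg}, $B_c(m)=0$ and Lemma \ref{approx} applies to $m$. Take for $m_n$ the approximations given by that lemma, so that $A_\infty=A(m)$. By Corollary \ref{nondeg}, there is $\eta$ with $b_m(\eta)<0$. Letting $t\to0$ in (\ref{compare}) gives the claim.

(ii) Let $(m_n)$ be a minimizing sequence for $T(c)$. A nonconstant element of $\Xo$ has $K>0$, so by (\ref{scale}) we may assume that $K(m_n)+V(m_n)=1$. By Proposition \ref{nonvan}, we may also assume that $m_n$ converges weakly to a nonconstant $m\in\Eo$. Then $A(m)\le T(c)$.

Now $A_\infty=T(c)$, so (\ref{compare}) shows that $a_m(\eta)\ge0$ whenever $b_m(\eta)<0$. By Corollary \ref{nondeg}, both linear forms are nonzero. Hence $a_m+\sigma^2b_m=0$ for some $\sigma>0$.

Let $\tilde m(x,r)=m(x,r/\sigma)$. A change of variables gives $a_{\tilde m}+b_{\tilde m}=0$. By Lemma \ref{var} (ii), $\tilde m$ is a nonconstant solution of (\ref{TW}). Finally $A(\tilde m)=A(m)\le T(c)$, and equality holds by part (i). \hfill$\Box$

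\medskip
By Theorem \ref{reg}, the solutions in Theorem \ref{exist} are smooth and their action equals $A$. Together with Lemma \ref{level}, this completes the proof of Theorem \ref{main}.

\end{document}
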